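# An All-Orders Upper Bound on the Lightest Higgs Boson Mass in a CP-Violating Supersymmetric Standard Model with Multiple Higgs Singlets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutral Higgs sector of the supersymmetric standard model with $n$ Higgs singlets is studied with arbitrary complex parameters, and with the loops of all particles included. We prove that, at every order of perturbation theory, the upper bound on the mass of the lightest neutral Higgs boson is uniform in $n$. The singlet couplings enter the estimate only through the norms that control the one-loop self-energies. The masses are restricted to a fixed range, but no symmetry or degeneracy of the singlets is assumed. The only diagrams that can grow with $n$ are singlet tadpoles, which are absorbed in the vacuum expectation values. For heavy superpartners, the result extends to the Standard Model quartic coupling, and hence to the physical Higgs mass. We also prove that, at each order and for couplings below an $n$-independent limit, singlet self-interactions can only speed up the running of the coupling that sets the tree-level bound.

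## I. INTRODUCTION

The single phase in the quark mixing matrix of the Standard Model (SM) cannot explain the observed baryon asymmetry, and supersymmetry offers many additional phases. In the minimal supersymmetric standard model (MSSM), they reach the neutral Higgs sector through squark loops [1]. With one Higgs singlet added, CP may be violated already at the tree level, and the upper bound on the lightest Higgs boson mass is raised [2]. Nothing fixes the number of singlets. Following Ham and Oh [3], we call the model with $n$ of them the (M+$n$)SSM.

Espinosa and Quirós [4], and Kane, Kolda and Wells [5], showed that the tree-level bound involves the singlet–doublet couplings only through the sum of their squares. The one-loop renormalization group equations limit this sum, and singlet self-couplings only tighten the limit. With top and stop corrections, Ref. 4 obtained 145 GeV for any $n$.

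Ham and Oh [3] included explicit CP violation through third-generation loops. From a random scan, they found a bound that rises with $n$ to about 220 GeV, and they suggested that the Higgs sector stays under control for any $n$. They also found that the guaranteed Higgsstrahlung cross section falls with $n$.

Later work has made the case $n=1$ precise. Ellwanger and Hugonie obtained about 140 GeV for squark masses of 1 TeV [6]. Two-loop singlet corrections [7] and the matching onto the SM [8] have been calculated; see Ref. 9 for a review. The effective potential of a general theory is known through three loops [10], but these formulas contain open sums over all fields.

Such sums are the difficulty at large $n$. Quark and squark loops contain none of them, so those loops cannot show whether the model stays under control. A higher-order diagram with $E$ singlet lines is a sum of up to $n^E$ terms, with arbitrary coupling tensors and non-commuting mass matrices. To our knowledge, no bound on these contributions that is uniform in $n$ has been given.

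In this article, we derive such a bound to all orders. There are three results:

1. Each order of the neutral Higgs boson mass matrix, and of the upper bound on its lowest eigenvalue, is bounded independently of $n$ [Eqs. (14) and (15)].
2. For heavy superpartners, the SM quartic coupling exceeds its MSSM value by at most the known tree-level term and a loop-suppressed remainder that is bounded independently of $n$ [Eq. (16)].
3. The one-loop positivity argument of Ref. 4 for the running singlet–doublet coupling holds at every order, for sufficiently weak couplings and uniformly in $n$ [Eq. (18)].

The combinatorial tool is the $st$-numbering of a graph [11]. The idea of using such an ordering to write an index sum as a product of operators is taken from Mingo and Speicher [12], who treated graphs of matrices. Related estimates for tensors appear in Ref. 13. We combine this idea with analyticity in the internal masses, which lets us treat renormalized diagrams with non-degenerate spectra.

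The next section describes the model, derives the bounds and applies them to Higgsstrahlung. The last section gives our conclusions and the limitations of the results.

## II. THE HIGGS SECTOR

The Higgs sector contains the doublets $H_1$, $H_2$ and the singlets $N_i$ ($i=1$ to $n$). With repeated indices summed, the superpotential is

$$
W=W_{\rm Yukawa}+(\mu+\lambda_iN_i)H_1^T\epsilon H_2+\xi_iN_i+\tfrac12\mu_{ij}N_iN_j-\tfrac13k_{ijl}N_iN_jN_l , \tag{1}
$$

where $k$ is totally symmetric. The soft potential $V_S$ contains arbitrary masses and linear terms, the MSSM trilinear terms, and

$$
-T^\lambda_iN_iH_1^T\epsilon H_2-\tfrac13T^k_{ijl}N_iN_jN_l+{\rm H.c.}
$$

We assume $R$-parity and allow every parameter to be complex. The model of Ref. 3 is a special case.

We keep the auxiliary fields $F_i$ of the singlets as independent fields and eliminate all the others. Apart from sfermion terms, the tree-level potential is then

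$$
V^0=-F_i^*F_i+\Big(F_i\frac{\partial W}{\partial N_i}+{\rm H.c.}\Big)+|\mu+\lambda_iN_i|^2\big(|H_1|^2+|H_2|^2\big)+V_D+V_S . \tag{2}
$$

We expand about the loop-corrected vacuum expectation values (VEVs) of the doublets, of $N_i$ and of $F_i$. These may be complex, and they are assumed to preserve charge and color. The real field $h$ along the doublet VEVs is defined by

$$
H_1^0=(v+h/\sqrt2)\cos\beta+\cdots,\qquad H_2^0=e^{i\theta}(v+h/\sqrt2)\sin\beta+\cdots, \tag{3}
$$

with $v\simeq174$ GeV. There are $2n+3$ neutral Higgs bosons $h_l$, ordered by mass. We denote by $R_l$ the component of $h_l$ along $h$, so that $\sum_lR_l^2=1$.

The size of the singlet couplings is measured by

$$
\|\lambda\|^2=\lambda_i^*\lambda_i,\qquad K_{ij}=k_{iab}k^*_{jab},\qquad \|k\|^2=\text{largest eigenvalue of }K . \tag{4}
$$

The norms $\|T^\lambda\|$ and $\|T^k\|$ are defined in the same way. For a matrix, $\|\cdot\|$ is the operator norm. Note that $\|k\|$ is the norm of $k$ as a linear map from any one of its legs to the other two, or in the opposite direction.

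We fix a coupling $g$ and masses $m\le M$, and impose three conditions:

(a) The gauge and MSSM Yukawa couplings, $\|\lambda\|$ and $\|k\|$ are at most $g$.

(b) The MSSM soft trilinear couplings, $\|T^\lambda\|$ and $\|T^k\|$ are at most $gM$. The quantities $gv$ and $|\mu+\lambda_i\langle N_i\rangle|$ are at most $M$.

(c) Each tree-level mass, evaluated at the corrected VEVs, either vanishes or lies between $m$ and $M$. The renormalization scale $Q$ lies in the same interval.

The loop parameter is $a=g^2/16\pi^2$. We use the 't Hooft–Feynman gauge and minimal subtraction in $4-2\varepsilon$ dimensions. The symbol $C_L$ denotes a constant that depends only on the loop order $L$ and on $M/m$. Its value may change from line to line, but it never depends on $n$.

The singlet part of condition (a) follows from the usual absence of a Landau pole. The one-loop anomalous dimension of the singlets is $P/16\pi^2$, with $P=2K+2\lambda\lambda^\dagger$. With $t=\ln Q$, the one-loop equations [14] give

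$$
16\pi^2\frac{dP}{dt}=2P^2+8\,(kPk^*)+4\big(2\|\lambda\|^2+3h_t^2+3h_b^2+h_\tau^2-3g_2^2-g_1^2\big)\lambda\lambda^\dagger . \tag{5}
$$

Here $(kPk^*)_{ij}=k^*_{jab}P_{bc}k_{iac}$ lies between $0$ and $pK$, where $p=\|P\|$.

Let $G$ be the maximum of $3g_2^2+g_1^2$ along the flow. Taking the expectation value of Eq. (5) in the top eigenvector of $P$, and using $2\lambda\lambda^\dagger\le P$, we get $16\pi^2\,dp/dt\ge2p(p-G)$. This is a linear inequality for $1/p$. If $p$ stays finite up to a scale $\Lambda$, it integrates to

$$
p(Q)<\frac{G}{1-(Q/\Lambda)^{G/8\pi^2}} . \tag{6}
$$

For $G=1.9$, $Q=1$ TeV and $\Lambda=10^{16}$ GeV, we obtain $p<3.8$. Thus $\|k\|^2<1.9$ and $\|\lambda\|^2<1.9$ for every $n$. Similarly, condition (b) bounds the one-loop scalar self-energies that are quadratic in the trilinear couplings.

**The index sums.** We now turn to the radiative corrections. After the shift to the VEVs, the vertices are of two kinds.

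The *singlet vertices* are $FNN$, $N\psi\psi$, $NNN$ and their conjugates, where $\psi$ is a singlino. They are trivalent, and their index tensor is $k$ or $T^k$.

All other vertices will be called *ordinary*. Singlets enter them only through $\lambda_iN_i$, $\lambda_iF_i$, $\lambda_i\psi_i$, $T^\lambda_iN_i$ and their conjugates. Each ordinary vertex is therefore a sum of an $n$-independent number of products of vectors, with one vector for each leg. By (a) and (b), the product of the lengths of these vectors is at most a numerical constant times $g$ for a dimensionless cubic vertex, $gM$ for a dimensionful one, and $g^2$ for a quartic vertex.

We expand every ordinary vertex in this way and attach a unit vector to each external leg. The index sum $\mathcal N$ of a diagram becomes a network of singlet vertices $s$, with tensors $k_s$ and a matrix $B_e$ on each line. Its loose ends, which we call *terminals*, carry vectors $u_j$.

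Suppose that the diagram has the following property:

$(\ast)$ *At least two lines, counting external legs, leave every non-empty set of singlet vertices.*

We claim that

$$
|\mathcal N|\le\prod_s\|k_s\|\ \prod_e\|B_e\|\ \prod_j\|u_j\| . \tag{7}
$$

To prove this, we label the terminals and singlet vertices by distinct real numbers, in such a way that each singlet vertex has a lower and a higher neighbor. First label the terminals arbitrarily. Suppose that some vertices are still unlabeled, and let $\mathcal C$ be a connected component of them. By $(\ast)$, at least two lines leave $\mathcal C$, and they end on labeled nodes.

These lines cannot all end on the same node. A terminal has only one line, and a labeled singlet vertex already uses two of its three lines for its labeled neighbors. Hence there is a path through $\mathcal C$ that joins two different labeled nodes. Give the interior vertices of this path new labels that increase from the lower end to the higher end. Each of them then has a lower and a higher neighbor. Repeating this step labels the whole network.

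Now orient each line upward, and perform the contractions in the order of the labels. At each stage, the partial result is a vector in the tensor product of the spaces of the open lines. A terminal opens or closes one line, which is an operation of norm $\|u_j\|$. A line acts with norm $\|B_e\|$. A singlet vertex maps one line to two, or two lines to one, with norm $\|k_s\|$. Tensoring an operator with the identity on the other lines does not change its norm. The product of these norms gives Eq. (7).

For $n=1$, a network of numbers gives equality, so the estimate cannot be improved in general.

**The loop integrals.** Let $\phi$ and $f$ be the real components of the scalar and auxiliary fields. The quadratic part of the potential is

$$
-\tfrac12f^Tf+f^Tw\phi+\tfrac12\phi^TV^0_{\phi\phi}\phi .
$$

The matrix $w$ is the real form of a block of the fermion mass matrix, so $\|w\|\le M$. The tree-level scalar mass matrix is $X=V^0_{\phi\phi}+w^Tw$. With $D=(q^2+X)^{-1}$, the Euclidean propagators are

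$$
\langle\phi\phi\rangle=D,\qquad\langle f\phi\rangle=wD,\qquad\langle ff\rangle=-1+wDw^T . \tag{8}
$$

The fermion, vector and ghost propagators have the same structure. Each line is thus a sum of a few terms. A term is either a constant or has the form $B(q^2+X)^{-1}B'$ times a polynomial in $q$. Here $X$ is a squared mass matrix, and $B$ and $B'$ have norm at most $1$ or $M$, according to their dimension.

We decompose each $X$ into spectral projectors $\mathcal P_x$, and count a line in the kernel of $X$ as a separate, massless type of line. In minimal subtraction, the counterterm of a subdiagram has the index structure of that subdiagram and is a polynomial in its masses and momenta [15]. A renormalized diagram with $E$ massive lines, or any derivative of it at zero external momenta, therefore takes the form

$$
\mathcal A=\sum_{x_1,\dots,x_E}r(x_1,\dots,x_E)\ \mathcal N\big(B_1\mathcal P_{x_1}B_1',\dots,B_E\mathcal P_{x_E}B'_E\big). \tag{9}
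$$

The function $r$ does not depend on $n$. It is a finite sum of vacuum integrals, multiplied by polynomials in the $x_e$ and by poles in $\varepsilon$.

We need the following fact. *If every massless line lies on a loop, each Laurent coefficient of $r$ in $\varepsilon$ is holomorphic in the region ${\rm Re}\,x_e>0$.* We check it with Hepp sectors [16].

Constant lines can be shrunk to points, and massive lines that lie on no loop give powers of $1/x_e$. Integrals without a mass vanish. Any remaining $L$-loop integral is a sum of terms

$$
c(\varepsilon)\,\Gamma(\omega)\int d\alpha\ \Big(\prod_e\alpha_e^{\nu_e}\Big)\,U(\alpha)^{\varepsilon-\nu}\Big(\sum_{e\ {\rm massive}}\alpha_ex_e\Big)^{-\omega}.
$$

Here the integral is over projective Feynman parameters, $U$ is the first Symanzik polynomial, and $c$ is a polynomial. The $\nu_e\ge0$, $\nu$ and $\omega-L\varepsilon$ are integers.

In the sector $\alpha_1\le\dots\le\alpha_J=1$, put $\alpha_e=y_ey_{e+1}\cdots y_{J-1}$. Then $U$ equals $\prod_jy_j^{L_j}$ times a polynomial that is at least $1$, where $L_j$ is the number of loops formed by the first $j$ lines. Let $e_*$ be the last massive line. The mass sum equals $\prod_{j\ge e_*}y_j$ times a polynomial whose real part is at least ${\rm Re}\,x_{e_*}$. The integrand is therefore a product of powers of the $y_j$ and a function that is smooth in $y$ and holomorphic in $x$ and $\varepsilon$.

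The exponent of $y_j$ contains $\varepsilon L_j$ for $j<e_*$, and $\varepsilon(L_j-L)$ for $j\ge e_*$. Since every line lies on a loop, $L_j<L$ for $j<J$. The exponent can thus be independent of $\varepsilon$ only if $j<e_*$ and $L_j=0$. In that case it is non-negative and causes no divergence. In the other variables, Taylor subtraction at $y_j=0$ gives explicit poles in $\varepsilon$ and convergent remainders, all holomorphic in $x$. This proves the fact.

From now on, $r$ stands for any one Laurent coefficient. No cancellation between diagrams will be used, so infrared poles of individual diagrams cause no difficulty.

Let $\gamma$ be the contour at distance $m^2/2$ from the interval $[m^2,M^2]$. It lies in the right half-plane. Cauchy's formula and the multilinearity of $\mathcal N$ turn Eq. (9) into

$$
\mathcal A=\oint_\gamma\prod_e\frac{dz_e}{2\pi i}\ r(z)\ \mathcal N\big(B_e\,\mathcal G_e(z_e)B'_e\big),\qquad\mathcal G_e(z)=\sum_{x\ne0}\frac{\mathcal P_x}{z-x}. \tag{10}
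$$

The sums over mass eigenstates are now inside the resolvents, which satisfy $\|\mathcal G_e\|\le2/m^2$ on $\gamma$. The length of $\gamma$ is $2(M^2-m^2)+\pi m^2\le\pi M^2$. For a diagram with property $(\ast)$, Eq. (7) gives

$$
|\mathcal A|\le\Big(\frac{M^2}{m^2}\Big)^{E}\max_{z_e\in\gamma}|r(z)|\ \prod_s\|k_s\|\prod_e\|B_e\|\|B'_e\|\prod_j\|u_j\| . \tag{11}
$$

By dimensional analysis, the maximum is at most $(16\pi^2)^{-L}$ times a power of $M$ times a number that depends only on the graph and on $M/m$. A connected $L$-loop diagram with $j$ external legs carries $2L+j-2$ powers of $g$. The number of graphs, and of terms in the expansions above, is independent of $n$. Hence an $L$-loop amplitude of mass dimension $d$, built from diagrams with property $(\ast)$, obeys

$$
|\mathcal A^{(L)}|\le C_L\,a^L\,g^{\,j-2}M^{d}. \tag{12}
$$

**The upper bound.** As in Ref. 3, we first define the Higgs boson masses by the second derivatives of the effective potential $V=V^0+V^{\rm loop}$. Let $\Pi$ be the matrix of second derivatives of $V^{\rm loop}$, and let $\tau=\partial V^{\rm loop}/\partial h$. Both are sums of one-particle irreducible diagrams.

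In such a diagram, at least two internal lines leave any non-empty proper subset of the vertices. Property $(\ast)$ can therefore fail only if all vertices are singlet vertices and there are fewer than two external legs. This does not occur for $\Pi$, which has two external legs. Nor does it occur for $\tau$, because $h$ attaches to an ordinary vertex. Since the external unit vectors are arbitrary, Eq. (12) bounds operator norms:

$$
\|\Pi^{(L)}_{\phi\phi}\|\le C_La^LM^2,\quad\|\Pi^{(L)}_{f\phi}\|\le C_La^LM,\quad\|\Pi^{(L)}_{ff}\|\le C_La^L,\quad|\tau^{(L)}|\le C_La^LM^3/g .
$$

Eliminating $f$ from $V$ gives the mass matrix

$$
\mathcal M^2=V^0_{\phi\phi}+\Pi_{\phi\phi}+(w+\Pi_{f\phi})^T(1-\Pi_{ff})^{-1}(w+\Pi_{f\phi}), \tag{13}
$$

which we restrict to the $2n+3$ neutral Higgs fields. We expand it in loops at fixed VEVs. Its $L$-loop term is a sum of an $n$-independent number of products of bounded operators, so

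$$
\|\mathcal M^{2\,(L)}\|\le C_L\,a^LM^2\qquad(L\ge1). \tag{14}
$$

This bounds the loop corrections to all $2n+3$ masses at once. It also bounds the entire block of loop-induced scalar–pseudoscalar mixing.

For the diagonal element along $h$, the soft masses drop out. At fixed $N_i$ and $F_i$, the potential $V^0$ is an even quartic polynomial in $\sqrt2v+h$, and its quartic term comes only from $V_D$. Together with the minimum condition $V^0_h+\tau=0$, this gives

$$
V^0_{hh}=m_Z^2\cos^22\beta+\frac{V^0_h}{\sqrt2v}=m_Z^2\cos^22\beta-\frac{\tau}{\sqrt2v}.
$$

The term $F_i\lambda_iH_1^T\epsilon H_2+{\rm H.c.}$ gives $(w^Tw)_{hh}=\|\lambda\|^2v^2\sin^22\beta$. Since $gv\ge m_W\ge m$, the tadpole term obeys $|\tau^{(L)}|/v\le C_La^LM^2$. Finally, $\mathcal M^2_{hh}=\sum_lR_l^2m_{h_l}^2$.

We thus arrive at our main result. *Under conditions (a)–(c), for any $n$, any CP phases and any order $L_0$,*

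$$
\boxed{\ m_{h_1}^2\le\sum_{l=1}^{2n+3}R_l^2m_{h_l}^2=m_Z^2\cos^22\beta+\|\lambda\|^2v^2\sin^22\beta+\sum_{L=1}^{L_0}\delta_L,\qquad|\delta_L|\le C_L\,a^LM^2 .\ } \tag{15}
$$

Let $m_{\max}^2(n)$ be the supremum of $\mathcal M^2_{hh}$ over the allowed vacua, at fixed $g$, $m$, $M$, $v$ and $L_0$. Adding a free singlet of mass $M$ does not change $\mathcal M^2_{hh}$, so $m_{\max}(n)$ is non-decreasing. By Eq. (15), it has a finite limit as $n\to\infty$. This is the behavior suggested in Ref. 3, now established at every order with all loops included.

**Heavy superpartners.** Equation (15) concerns masses at zero momentum, and its remainder is measured in units of $M^2$. Both features can be improved when all particles outside the SM, including the singlets and singlinos, have masses in $[m,M]$ with $m\gg v$. The low-energy theory is then the SM, with a quartic potential $\lambda_H|H|^4$.

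We now expand about $H_1=H_2=0$, impose (a)–(c) at that point, and set $Q=M$. The SM fields are massless there, so $M/m$ refers only to the heavy spectrum. The singlet tadpoles are cancelled by the linear terms. The mass of the light doublet and its mixing with the heavy doublet are cancelled at zero momentum by counterterms, which defines $\beta$ and $\theta$.

By the large-mass expansion [17], the bare SM couplings and field normalizations are given by the diagrams that are one-particle irreducible in the light lines, with integrands expanded in the external momenta. These have the form of Eq. (9), and every massless line lies on a loop. They also have property $(\ast)$, because a set of singlet vertices attached by a single line would be a tadpole. The two counterterms are themselves sums of such diagrams, so inserting them only multiplies bounded factors.

Normalizing the fields and passing to the renormalized SM couplings uses no information about the singlets. At each order, $\lambda_H$ is therefore a polynomial, with $n$-independent coefficients, in finitely many Laurent coefficients that obey Eq. (12).

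The diagrams without singlet lines give the coupling $\lambda_H^{\rm MSSM}$ of the MSSM with the same $\tan\beta$, heavy-doublet mass, higgsino mass and remaining parameters. By $(\ast)$, any other diagram has at least two terminals proportional to $\lambda$ or $T^\lambda$. In Eq. (11), two powers of $g$ are then replaced by

$$
\eta=\max\big(\|\lambda\|,\ \|T^\lambda\|/M\big).
$$

At the tree level, eliminating $F_i$ adds $\frac14\|\lambda\|^2\sin^22\beta$ to $\lambda_H$. The exchange of singlet scalars subtracts a non-negative amount, since their mass matrix is positive. We obtain

$$
\boxed{\ \lambda_H(M)\le\lambda_H^{\rm MSSM}(M)+\tfrac14\|\lambda\|^2\sin^22\beta+\eta^2\sum_{L=1}^{L_0}C_L\,a^L .\ } \tag{16}
$$

The constants are independent of both $n$ and $M/v$. The coefficients of higher-dimensional operators are bounded by the same argument, so the neglected terms of order $v^2/m^2$ are also uniform in $n$.

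The pole mass, $m_h^2=4\lambda_Hv^2$ plus SM corrections, follows from $\lambda_H(M)$ by a calculation within the SM [9]. Equation (16) is therefore a bound on the physical mass. If the first two terms fall short of the measured 125 GeV by more than the last term can supply, no number of heavy singlets closes the gap at that order.

**The running of $\|\lambda\|$.** The tree-level term is limited by the growth of $\|\lambda\|$ at high scales. For $\lambda\ne0$, put $\hat\lambda=\lambda/\|\lambda\|$ and $\kappa^2=\hat\lambda^\dagger K\hat\lambda\ge0$. By the non-renormalization theorem [18],

$$
\frac{d\ln\|\lambda\|^2}{dt}=2\big(\hat\lambda^\dagger\gamma_N\hat\lambda+\gamma_{H_1}+\gamma_{H_2}\big). \tag{17}
$$

Each term of the anomalous dimensions is a pure number times the index sum of a one-particle irreducible two-point supergraph, with unit matrices on the lines. Such a graph has property $(\ast)$. The terms without $k$ depend on $\lambda$ only through $\|\lambda\|^2$, so they equal those of the model with $n=1$ and $k=0$.

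Consider a term that contains $k$. The couplings other than $k$ respect a Peccei–Quinn symmetry, so $k$ and $k^*$ occur equally often. There are thus at least two singlet vertices.

At least two of them are adjacent to terminals. Indeed, suppose that only one vertex $s$ is. By $(\ast)$, two of the lines of $s$ must go to the other singlet vertices. Only one line then leaves the set of all singlet vertices, which contradicts $(\ast)$.

A terminal adjacent to a $k$ vertex is proportional to $\hat\lambda^*$, and the matrix $k_{iab}\hat\lambda_i^*$ has Frobenius norm $\kappa$. The same holds for the conjugate vertex. In the proof of Eq. (7), contract one such terminal into each of the two vertices first. However the two remaining legs are oriented, the operator norm is at most the Frobenius norm. Two factors $\|k\|$ in Eq. (7) can therefore be replaced by $\kappa^2$.

The one-loop term in $k$ is $4\kappa^2/16\pi^2$. Hence

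$$
\boxed{\ \frac{d\ln\|\lambda\|^2}{dt}=\left[\frac{d\ln|\lambda|^2}{dt}\right]_{n=1,\ k=0}+\frac1{16\pi^2}\Big(4\kappa^2+\sum_{L=2}^{L_0}\Delta_L\Big),\qquad|\Delta_L|\le C_L\,a^{L-1}\kappa^2 .\ } \tag{18}
$$

Here the constants depend only on $L$. *At each order there is an $n$-independent value of $a$ below which the last bracket is non-negative.* In that range, $\|\lambda\|$ grows at least as fast as in the model with one singlet and no self-coupling, at equal values of the other couplings. Equality holds for $k=0$.

At two loops the range is explicit. The $k$-dependent terms of $(16\pi^2)^2\gamma^{(2)}$ are $-4(kPk^*)$ for the singlets and $-2\lambda^\dagger K\lambda$ for each doublet [14]. Therefore

$$
\Delta_2=-\frac{8\hat\lambda^\dagger(kPk^*)\hat\lambda+8\|\lambda\|^2\kappa^2}{16\pi^2}\ge-\frac{12\,p\,\kappa^2}{16\pi^2}.
$$

The bracket is non-negative whenever $p\le16\pi^2/3\simeq53$, far above the value $3.8$ found from Eq. (6).

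**The role of the assumptions.** It is not enough to bound the couplings one at a time. The region scanned in Ref. 3 includes $\lambda_i=0.7$ for all $i$, with $\tan\beta=2$ and $v=175$ GeV. There $\|\lambda\|^2v^2\sin^22\beta=n\,(98\ {\rm GeV})^2$, while small singlet VEVs keep the squared squark masses positive. The analytic bound of Ref. 3 is thus unbounded in $n$ on that region, and the value 220 GeV reflects the sampling. A condition on $\|\lambda\|$ is needed.

The expansion about the corrected VEVs is also essential. Take

$$
W\supset-\frac{\kappa_0}{\sqrt{n-1}}\,N_1\sum_{j=2}^nN_j^2 ,
$$

for which $\|k\|=|\kappa_0|$ when $n\ge3$. Give the real and imaginary parts of each $N_j$ squared masses $x_+$ and $x_-$. The one-loop tadpole of $F_1$ is then

$$
-\frac{\kappa_0\sqrt{n-1}}{32\pi^2}\,\big[J(x_+)-J(x_-)\big],\qquad J(x)=x\Big(\ln\frac{x}{Q^2}-1\Big).
$$

It grows as $\sqrt n$ and, through $\lambda_1$, feeds the mass term $H_1^T\epsilon H_2$. An expansion about the tree-level vacuum is therefore not uniform in $n$. Equation (12) shows that such tadpoles are the only source of growth.

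**Higgsstrahlung.** Finally, consider $e^+e^-\to Zh_l$ in a locally stable vacuum. As in Ref. 3, we use $\sigma_l=R_l^2\,\sigma_{\rm SM}(m_{h_l}^2)$, with corrected masses and mixings and with $\sigma_{\rm SM}=0$ above threshold. The use of the coupling and mass sum rules for this purpose, and of the inclusive recoil spectrum at large $n$, goes back to Ref. 19.

Let $\check\sigma$ be the largest convex function of the squared mass that lies below $\sigma_{\rm SM}$. It is non-increasing, and it is positive below threshold. Jensen's inequality and Eq. (15) give

$$
\sum_{l=1}^{2n+3}\sigma_l\ \ge\ \check\sigma\big(m^2_{\max}(\infty)\big). \tag{19}
$$

The guaranteed rate for a single boson may fall as $1/(2n+3)$. The total rate, however, has a positive lower bound that is independent of $n$ whenever $\sqrt s>m_Z+m_{\max}(\infty)$, at any order in the mass matrix.

## III. CONCLUSIONS

We have studied the (M+$n$)SSM with arbitrary CP phases and with the loops of all its particles. Previous bounds for general $n$ rested on quark and squark corrections and on one-loop running. We have shown that the upper bound on the lightest neutral Higgs boson mass is uniform in $n$ at every order, once the theory is expanded about its corrected vacuum. For masses in a fixed range, the norms that control the one-loop self-energies control all higher orders as well.

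The same estimate bounds the loop-induced CP mixing and, for heavy superpartners, the physical Higgs mass. It also shows that singlet self-couplings speed up the running of $\|\lambda\|$ at every order, for couplings below a limit that does not depend on $n$.

The results have definite limitations. The constants $C_L$ are finite sums of the scalar quantities in Eq. (11), and we have not evaluated them, so we do not quote a new bound in GeV. Those in the mass bounds depend on $M/m$, and we make no claim about the convergence of the loop expansion. With light singlets, Eq. (15) refers to zero-momentum masses in a fixed gauge. Equation (18) compares the running at equal values of the other couplings, whose own running depends on $k$ from two loops on. None of these limitations involves the number of singlets.
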